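\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pd}{\partial}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\lsm}{\lesssim}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Large data scattering]{Large data scattering for one-dimensional
quasilinear Schr\"odinger equations}
\author{Claude}
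\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We prove the existence and asymptotic completeness of the wave operators for a
class of quasilinear Schr\"odinger equations on the line, which contains
\[
i\pd_tu+\pd_x^2u+\pd_x^2(|u|^2)\,u=\mu|u|^{2\sigma}u
\]
for all $\mu\ge0$ and all integers $\sigma\ge2$. Every solution with data in
$H^s(\R)$, $s\ge3$, scatters in $H^s(\R)$, and the wave operators are
homeomorphisms of this space. No smallness or spatial weight is assumed.

The classical energy method needs a time integral which the conservation laws
do not control, and which diverges even for free waves. We adapt the
combination of a gauge transformation and a normal form that Bai and Shen used
for the derivative nonlinear Schr\"odinger equation. Here both transformations
also change the space variable.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of large solutions to the
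quasilinear Schr\"odinger equation
\begin{equation}\label{Q}\tag{QNLS}
i\pd_tu+\pd_x^2u+\big(2\kappa(\rho)\rho_{xx}+\kappa'(\rho)\rho_x^2\big)u
=f(\rho)u,\qquad \rho=|u|^2,
\end{equation}
where $u:\R\times\R\to\C$, and $\kappa,f$ are smooth real functions on
$[0,\infty)$. We ask whether every solution satisfies
\begin{equation}\label{scat}
\|u(t)-e^{it\pd_x^2}V_\pm\|_{H^s(\R)}\to0\quad\text{as }t\to\pm\infty
\end{equation}
for some $V_\pm$, and whether every $V_\pm$ arises from exactly one solution.

For $\kappa=\pm\frac12(h')^2$ the quasilinear term takes the familiar form
$\pm h'(\rho)\pd_x^2(h(\rho))u$. The coefficient $\kappa=\frac12$ occurs in the
theory of superfluid films \cite{Ku}, and $\kappa=-\frac1{4(1+\rho)}$ in the
self-channeling of laser pulses \cite{BHS}. The equation is Galilean invariant
and conserves the mass $\int\rho\,dx$ and the energy
\[
E(u)=\int_\R\big(|u_x|^2+\kappa(\rho)\rho_x^2+F(\rho)\big)dx,
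\qquad F(\rho)=\int_0^\rho f.
\]
Its dispersion coefficient and its pressure are
\[
a(\rho):=\sqrt{1+4\rho\kappa(\rho)},\qquad P(\rho):=\rho f(\rho)-F(\rho).
\]

When $\kappa=0$ the equation is semilinear, and the question has been answered
for defocusing powers $f=\rho^\sigma$. Nakanishi \cite{Na} proved large data
scattering in $H^1$ for $\sigma>2$, and Dodson \cite{Do} treated the
mass-critical case $\sigma=2$. For $\sigma=1$ the nonlinearity is long range and
\eqref{scat} fails, see Barab \cite{Ba}.

The local theory of quasilinear Schr\"odinger equations was developed by
Poppenberg \cite{Po}, Lim and Ponce \cite{LP}, Kenig, Ponce, and Vega
\cite{KPV}, and Marzuola, Metcalfe, and Tataru \cite{MMT}, among others. For
$\kappa=\frac12$ and focusing powers, Colin, Jeanjean, and Squassina \cite{CJS}
studied the Cauchy problem, blow-up, and standing waves.

The published results on asymptotic behavior that we know of require small data.
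For the laser model, de Bouard, Hayashi, and Saut \cite{BHS} constructed small
global solutions in dimensions two and three. Together with Naumkin
\cite{BHNS}, they found the asymptotics in dimension one for small data in
weighted spaces. The closest work to ours is that of Ifrim and Tataru \cite{IT},
who use no weights. They consider phase-invariant, conservative cubic equations
$iu_t+g(u)u_{xx}=N(u,u_x)$ with real $g$, and data of size $\epsilon\ll1$ in
$H^s(\R)$, $s>1$. They obtain a lifespan of order $\epsilon^{-8}$. If the
symbol of the cubic term satisfies $c(\xi,\xi,\xi)\gtrsim1+\xi^2$, they obtain
global solutions with global $L^6$ and bilinear bounds. For \eqref{Q} the
principal part also contains $\bar u_{xx}$, and $c(\xi,\xi,\xi)=f'(0)$, so their
global theorem does not apply.

To our knowledge, large data scattering has therefore remained open for
\eqref{Q}. For $\kappa=\frac12$ we do not know of a scattering result even for
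small data without weights. We settle the problem for a defocusing, short range
class of coefficients.

\subsection{Main results}
Throughout the paper we assume that, on $[0,\infty)$,
\begin{gather}
1+4\rho\kappa>0,\qquad 2a+\rho a'>0,\qquad \int_0^\infty a\,d\rho=\infty,
\label{H1}\tag{H1}\\
f(0)=f'(0)=0,\qquad P\ge0.\label{H2}\tag{H2}
\end{gather}

\begin{definition}[Wave operators]
The wave operator $\Omega_\pm$ exists on $H^s$ if, for each $V_\pm\in H^s$,
exactly one solution $u\in C(\R;H^s)$ of \eqref{Q} satisfies \eqref{scat}. We
then set $\Omega_\pm V_\pm:=u(0)$. It is asymptotically complete if its range is
all of $H^s$.
\end{definition}

\begin{thm}\label{main}
Assume \eqref{H1} and \eqref{H2}, and let $s\ge3$. For every $u_0\in H^s(\R)$,
the equation \eqref{Q} has a unique solution $u\in C(\R;H^s)$ with $u(0)=u_0$.
It satisfies
\begin{equation}\label{unif}
\sup_{t\in\R}\|u(t)\|_{H^3}\le C(\|u_0\|_{H^1})\,(1+\|u_0\|_{H^3}),
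\end{equation}
and there are $V_\pm\in H^s$ such that \eqref{scat} holds. The wave operators
$\Omega_\pm$ exist, are asymptotically complete, and are homeomorphisms of
$H^s(\R)$.
\end{thm}

\begin{remark}
\begin{enumerate}
\item Condition \eqref{H1} holds for every polynomial $\kappa$ with nonnegative
coefficients, and for $\kappa=-\frac1{4(1+\rho)}$. Condition \eqref{H2} holds
for $f=\mu\rho^\sigma$ with $\mu\ge0$ and $\sigma=2,3,\dots$. In particular, the
purely quasilinear case $f=0$ and the mass-critical power are included.

\item Global existence is obtained along the way. The point of the theorem is
that the bounds are uniform in time and that the asymptotic behavior is
completely described.

\item The condition $f'(0)=0$ cannot be dropped, by \cite{Ba}. It excludes the
long range potentials that accompany the quasilinear term in \cite{Ku,BHS}. The
inequality $2a+\rho a'>0$ is used only in the Morawetz estimate, and we do not
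know whether it is necessary.

\item We do not treat $s<3$. In particular, we make no claim about data that
lie only in the energy space.
\end{enumerate}
\end{remark}

\subsection{The main difficulty and our methods}
\

$\bullet$ \textit{Main difficulty.}
The energy method bounds the growth of Sobolev norms by
\[
\exp\Big(C\int\|u(t)\|_{W^{2,\infty}}^2\,dt\Big).
\]
There are two obstacles. First, the a priori information consists of
$u\in L^\infty_tH^1_x$ and $\rho_x\in L^2_{t,x}$, which is far from controlling
$u_{xx}$ in $L^\infty_x$. So nothing obviously prevents a slow transfer of
energy to high frequencies. Second, the integral diverges even for free waves,
because the quasilinear term is cubic.

For the generalized derivative nonlinear Schr\"odinger equation, Bai and Shen
\cite{BS} remove the worst derivative interaction by a gauge transformation and
treat what remains by a normal form. They can then work in a norm that is small
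near $t=\infty$, and construct the wave operator from Cauchy problems posed at
times tending to infinity. We follow this plan. The gauge transformation
overcomes the first obstacle, and the normal form overcomes the second.

$\bullet$ \textit{The gauge transformation.}
We differentiate along $\pd_y=\sqrt a\,\pd_x$ and introduce a connection $D$.
For large solutions as well as small ones, the functions
\begin{equation}\label{psiw}
\psi:=a^{1/4}u,\qquad w:=a^{1/4}\Big(u_x+\frac{a-1}{2\rho}\rho_xu\Big)
\end{equation}
then solve a covariant Schr\"odinger equation with no loss of derivatives. Its
commutators are at least quartic in $u$, and each term contains a factor of the
form $\pd_y(g\bar h)$. Such factors obey global bilinear $L^2$ estimates. If
$\|u\|_{H^3}\lsm N^2$, we show that the errors, integrated over all time, have
relative size $N^{-1/8}$. A large frequency parameter thus replaces smallness of
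the data, much as the frequency threshold does in \cite{BS}.

Several ingredients here are borrowed. Gauging the derivative of the solution
goes back to Hayashi and Ozawa \cite{HO}. The quotient $w/\psi$ is essentially
the complex velocity, due to Coquel, used by Benzoni-Gavage, Danchin, and
Descombes \cite{BDD}. The flattening of the metric appears in \cite{BP,IT}. The
bilinear identity is that of Planchon and Vega \cite{PV}, see also \cite{CGT}.
It was bootstrapped together with energy bounds in \cite{IT}, and used in
covariant form by Wang and Zhou \cite{WZ}.

$\bullet$ \textit{The normal form method.}
A multilinear normal form would lose derivatives. We use instead the exact map
\[
u\mapsto\wt u,\qquad
\wt u\Big(x+\beta\int_{-\infty}^x\rho\Big)
=\frac{u(x)}{\sqrt{1+\beta\rho(x)}}
\exp\Big(i\beta\int_{-\infty}^x\im(\bar uu_x)\Big).
\]
In fluid terms it adds $\beta$ to the specific volume $1/\rho$. It is a version
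of the hard rod change of variables known in physics, see \cite{CD}. It preserves
the form of \eqref{Q}, and for $\beta=-\kappa(0)$ it removes all cubic terms. By
the bilinear estimates, the new equation is an $L^1_tL^2_x$ perturbation of the
quintic equation, so Dodson's theorem applies. This last step is in the spirit
of \cite{TVZ2}. The map does not tend to the identity as $t\to\infty$, but its
effect on the final state is an explicit, invertible change of phase.

\subsection{Organization of the paper}
Section 2 collects the basic estimates and constructs the two transforms.
Section 3 proves the uniform bound \eqref{unif}. Section 4 completes the proof of
Theorem \ref{main}. Since $\bar u(-t)$ solves \eqref{Q} whenever $u$ does, we
give the arguments for positive times.

\section{Preliminary}

\subsection{Notations}
We identify $\C$ with $\R^2$ and set
$\langle\zeta,\zeta'\rangle=\re(\bar\zeta\zeta')$. We write
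\[
p:=\im(\bar uu_x),\qquad
\cN(u):=(f-2\kappa\rho_{xx}-\kappa'\rho_x^2)u,
\]
so that \eqref{Q} reads $iu_t+u_{xx}=\cN(u)$. A prime on a coefficient denotes
$d/d\rho$, while a subscript denotes a derivative of the composite function, as
in $f_x=f'(\rho)\rho_x$. The letter $c$ stands for a smooth real function of
$\rho\in[0,\infty)$, which may change at each occurrence. All constants may
depend on $\kappa$ and $f$. A \emph{smooth solution} is one in
$C^\infty(I;H^\infty)$. The Fourier transform is unitary on $L^2$. For dyadic
$M\ge1$, $\varphi_M$ and $\varphi_{\le M}$ are the inhomogeneous
Littlewood--Paley projections of $\varphi$, and
$\varphi_{>M}=\varphi-\varphi_{\le M}$.

\subsection{Basic lemmas}
We use the Strichartz estimates for the pairs $(\infty,2)$, $(6,6)$,
$(4,\infty)$, and the Gagliardo--Nirenberg inequalities
\begin{gather}
\|n\|_{L^\infty}^3\lsm\|n\|_{L^1}\|n_x\|_{L^2}^2,\qquad
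\|\varphi_x\|_{L^4}^2\lsm\|\varphi\|_{L^2}\|\varphi_{xx}\|_{L^\infty},
\label{GN}\\
\Big\|\prod_{i=1}^l\pd_x^{\alpha_i}\varphi\Big\|_{L^2}
\lsm\|\varphi\|_{L^\infty}^{l-1}\|\varphi\|_{H^k}
\qquad\text{if }\sum\alpha_i\le k.\label{Moser}
\end{gather}

\begin{lem}[Perturbed quintic equation]\label{quintic}
Let $\mu\ge0$, and let $\varphi\in C(I;H^1)$ satisfy
\[
\|\varphi\|_{L^\infty_tL^2_x}
+\|i\varphi_t+\varphi_{xx}-\mu|\varphi|^4\varphi\|_{L^1_tL^2_x}\le R.
\]
Then $\|\varphi\|_{L^4_tL^\infty_x}\le C(\mu,R)$, independently of the interval
$I$.
\end{lem}

\begin{proof}
For $\mu=0$ this is a Strichartz estimate. For $\mu>0$, Dodson's theorem
\cite{Do} states that the solutions of
$i\varphi_t+\varphi_{xx}=\mu|\varphi|^4\varphi$ with data in $L^2$ are global,
with $L^6_{t,x}$ norm bounded in terms of the mass. By the stability lemma for
this equation \cite{TVZ1}, there is $\epsilon(\mu,R)>0$ such that our $\varphi$
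obeys such a bound on each interval where the error is at most $\epsilon$ in
$L^1_tL^2_x$. Divide $I$ into at most $1+R/\epsilon$ such intervals. Then
$|\varphi|^5$ is bounded in $L^{6/5}_{t,x}$, and the Strichartz estimates give
the claim.
\end{proof}

Fix $s\ge3$. We call a subset of $H^s$ \emph{tight} if it is bounded and
$\|\varphi_{>M}\|_{H^s}\to0$ uniformly on it as $M\to\infty$. Convergent
sequences are tight. If $\varphi_n,\varphi_n^*$ lie in a tight set and
$\varphi_n-\varphi_n^*\to0$ in $L^2$, then $\varphi_n-\varphi_n^*\to0$ in $H^s$.

We call a family of maps $\Phi$ \emph{tame} if
\[
\|\Phi\varphi-\Phi\varphi^*\|_{L^2}\le C(R)\|\varphi-\varphi^*\|_{L^2},\qquad
\|\Phi\varphi\|_{H^k}\le C(k,R)\|\varphi\|_{H^k}
\]
for all members $\Phi$, all integers $k\ge3$, and all
$\varphi,\varphi^*\in H^\infty$ of $H^3$ norm at most $R$. Such maps extend to
$H^3$ by $\Phi\varphi=\lim\Phi\varphi_{\le M}$, and the first bound persists.
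The next lemma is the frequency envelope form \cite{Ta} of the Bona--Smith
argument.

\begin{lem}[Tame families]\label{tame}
The union of the images of a tight set under a tame family is tight. The family
is equicontinuous on $H^s$. If the maps are only defined and tame on a ball
$\|\varphi\|_{L^\infty}<\delta$, these conclusions hold on a smaller such ball.
\end{lem}

\begin{proof}
Take an integer $k\ge s+1$. Comparing $\Phi\varphi$ with $\Phi\varphi_{\le M}$
gives
\[
M^s\|(\Phi\varphi)_M\|_{L^2}
\lsm M^s\|\varphi_{>M}\|_{L^2}+M^{s-k}\|\varphi_{\le M}\|_{H^k}
\lsm\sum_{M'}\min\Big(\frac M{M'},\frac{M'}M\Big)\|\varphi_{M'}\|_{H^s}.
\]
Young's inequality yields tightness. Apply this to a convergent sequence and use
the $L^2$ bound to get equicontinuity. For the last assertion, note that
$\|\varphi_{\le M}\|_{L^\infty}\lsm\|\varphi\|_{L^\infty}$.
\end{proof}

The local theory is classical. We include a proof because we need the exact
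power of $\cA$ below.

\begin{lem}[Local theory]\label{local}
Let $d=4$ if $\kappa(0)=0$, and $d=2$ otherwise. Let $u,u^*\in C(I;H^3)$ be
solutions of $H^3$ norm at most $R$, and let
$\cA(t)=\|u(t)\|_{W^{2,\infty}}+\|u^*(t)\|_{W^{2,\infty}}$. For $t,t_0\in I$,
\[
\|(u^*-u)(t)\|_{L^2}\le Ce^{C\int_I\cA^d}\|(u^*-u)(t_0)\|_{L^2},\qquad C=C(R).
\]
If $u$ is smooth, then
$\|u(t)\|_{H^k}\le Ce^{C\int_I\cA^d}\|u(t_0)\|_{H^k}$ with $C=C(k,R)$.
Every $u_0\in H^\infty$ generates a smooth solution, which continues as long as
its $H^3$ norm stays bounded.
\end{lem}

\begin{proof}
The equation is $u_t=i(Bu_{xx}+Q(u_x,u_x)-fu)$, where
\[
B\zeta=\zeta+4\kappa\langle u,\zeta\rangle u,\qquad
Q(\zeta,\zeta')=4\big(\kappa\langle\zeta,\zeta'\rangle
+\kappa'\langle u,\zeta\rangle\langle u,\zeta'\rangle\big)u.
\]
The real matrix $B$ is symmetric, with eigenvalues $1$ and $a^2$. Moreover
$BiB=a^2i$ and $2Q(u_x,\cdot)=B_x-4\kappa p\,i$. Let $\zeta=u^*-u$ if $j=0$, and
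$\zeta=\pd_x^ju$ if $j\ge1$. Then
\[
\zeta_t=iB\zeta_{xx}+(j+1)iB_x\zeta_x+4\kappa p\,\zeta_x+R_j.
\]

The nonlinearity $\cN(u)$ is a sum of terms of the form $c$ times a product of
at least $d+1$ factors $\pd_x^\alpha u$ or $\pd_x^\alpha\bar u$, with at most
two derivatives in total. Hence
$|R_0|\lsm\cA^d|\zeta|+\cA^{d-1}|\zeta_x|^2$, and \eqref{GN} gives
$\|R_0\|_{L^2}\lsm\cA^d\|\zeta\|_{L^2}$. For $j\ge1$, the products in $R_j$
carry at most $j+2$ derivatives in total and at most $j$ on each factor. We claim
that $\|R_j\|_{L^2}\lsm\cA^d\|u\|_{H^j}$. This is clear if at most one factor
has order above two. Otherwise the orders of those factors satisfy
$\sum(\alpha_i-2)\le j-2$, and we apply \eqref{Moser} to $u_{xx}$.

Now pair the equation with $a^{j-1}B\zeta$. The first term on the right gives
\[
\int a^{j+1}\langle\zeta,i\zeta_{xx}\rangle\,dx
=-(j+1)\int a^ja_x\langle\zeta,i\zeta_x\rangle\,dx.
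\]
The skew part of $BiB_x$ is $\frac12(BiB)_x=aa_xi$, and its contribution cancels
this integral. The other first-order terms have symmetric coefficients whose
$x$-derivatives are $O(\cA^d)$, so we integrate them by parts. Since also
$\pd_t(a^{j-1}B)=O(\cA^d)$, we get
\[
\Big|\frac d{dt}\int a^{j-1}\langle B\zeta,\zeta\rangle\,dx\Big|
\lsm\cA^d\|\zeta\|_{L^2}^2+\|R_j\|_{L^2}\|\zeta\|_{L^2}.
\]
Gronwall's lemma and mass conservation prove both estimates.

For existence, add $-\epsilon\pd_x^4u$ to the equation for $u_t$. The resulting
semilinear parabolic problem is locally solvable by contraction, and its $L^2$
norm does not increase. In the computation above, $\pd_t(a^{j-1}B)$ is now
bounded in terms of $\|u\|_{H^5}$. The new term satisfies
$-\epsilon\int a^{j-1}\langle B\zeta,\pd_x^4\zeta\rangle\,dx
\le C\|\zeta\|_{L^2}^2$, by two integrations by parts and interpolation. We
obtain an $H^5$ bound on an interval independent of $\epsilon$, and then bounds
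in every $H^k$ on the same interval. Compactness gives a smooth solution as
$\epsilon\to0$. The continuation criterion follows from the $H^k$ estimate and
$H^3\subset W^{2,\infty}$.
\end{proof}

The local conservation laws of mass and momentum are
\begin{equation}\label{laws}
\begin{gathered}
\rho_t+2p_x=0,\qquad p_t+\Pi_x=0,\\
\Pi=2|u_x|^2-\tfrac12a^2\rho_{xx}+(\kappa-\rho\kappa')\rho_x^2+P.
\end{gathered}
\end{equation}

\begin{lem}[Energy and Morawetz bounds]\label{mor}
Every smooth solution satisfies, on its interval of existence,
\[
\|u\|_{L^\infty_tH^1_x}+\|\rho_x\|_{L^2_{t,x}}+\|u\|_{L^6_tL^\infty_x}
+\|u\|_{L^8_{t,x}}\le C(\|u_0\|_{H^1}).
\]
\end{lem}

\begin{proof}
Since $(F/\rho)'=P/\rho^2$, we have $F\ge0$. The density
$\mathsf e:=|u_x|^2+\kappa\rho_x^2$ satisfies
$\rho\,\mathsf e=\frac14a^2\rho_x^2+p^2$. Therefore
\[
\int_0^{\rho(t,x)}a(r)\,dr\le\int a|\rho_x|\,dx\le2\|u_0\|_{L^2}E(u_0)^{1/2}.
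\]
By \eqref{H1}, $\rho$ is bounded. Hence $a\sim1$ and $\mathsf e\sim|u_x|^2$,
which gives the $H^1$ bound. Next, \eqref{laws} and
$\rho|u_x|^2-p^2=\frac14\rho_x^2$ give
\[
\frac d{dt}\int p\Big(\int_{-\infty}^x\rho\Big)dx=\int(\rho\Pi-2p^2)\,dx
=\int\big((1+5\rho\kappa+\rho^2\kappa')\rho_x^2+\rho P\big)dx.
\]
The coefficient of $\rho_x^2$ equals $\frac12a(2a+\rho a')\gtrsim1$. This bounds
$\|\rho_x\|_{L^2_{t,x}}$. The last two bounds follow from \eqref{GN} with
$n=\rho$ and mass conservation.
\end{proof}

\subsection{Gauge transform}
Near a point where $u\ne0$, write $u=\sqrt\rho\,e^{i\theta}$. Let $L(\rho)$ be a
primitive of $a/(2\rho)$, and set
\[
\eta:=L_x=\frac{a\rho_x}{2\rho},\qquad v:=\theta_x=\frac p\rho,\qquad
z:=\eta+iv.
\]
One checks that
$a\eta_x+\eta^2=(\sqrt\rho)_{xx}/\sqrt\rho+2\kappa\rho_{xx}+\kappa'\rho_x^2$.
So on this set \eqref{Q} is equivalent to
\begin{equation}\label{mad}
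\rho_t+2(\rho v)_x=0,\qquad \theta_t=a\eta_x+\eta^2-v^2-f,
\end{equation}
that is,
\begin{equation}\label{zeq}
(L+i\theta)_t=i(az_x+z^2-f).
\end{equation}
On the same set,
\begin{equation}\label{polar}
w=\psi z,\qquad \mathsf e=\rho|z|^2=a^{-1/2}|w|^2,\qquad
\Pi=2\rho v^2+P-\rho a\eta_x.
\end{equation}

We use these variables only to verify identities between continuous functions of
$(t,x)$ which are trivial in the interior of $\{u=0\}$. Such an identity holds
everywhere once it holds on $\{u\ne0\}$. In particular, $u$ is allowed to
vanish.

Define smooth functions of $\rho$ by
\[
\gamma:=-(a^{-1/2})',\qquad \lambda:=a^{-1/2}+\rho\gamma,\qquad
\nu:=a^{-1/2}\lambda.
\]
They satisfy $\nu(0)=1$ and
\begin{equation}\label{alg}
\lambda'=\rho\gamma',\qquad \lambda^2-\nu=\lambda\rho\gamma,\qquad
\nu'+\lambda\gamma=a^{-1/2}\rho\gamma'.
\end{equation}
Given a smooth solution, we introduce two vector fields and a measure,
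\[
\pd_y:=\sqrt a\,\pd_x,\qquad \cT:=\pd_t-2\gamma p\,\pd_y,\qquad
dy:=a^{-1/2}dx.
\]
The subscript $y$ denotes $\pd_y$. By \eqref{laws},
$\pd_t\log\sqrt a=-2\gamma p_y$. Hence
\begin{equation}\label{transport}
[\cT,\pd_y]=m\,\pd_y,\qquad
\frac d{dt}\int\phi\,dy=\int(\cT-m)\phi\,dy,\qquad m:=2\gamma'\rho_y\,p.
\end{equation}
Finally, let
$U:=\nu f+\lambda\gamma\,\mathsf e+\frac12\sqrt a\,\gamma'\rho_y^2$ and
\begin{gather*}
D:=\pd_y+i\frac{\nu-1}\rho\im(\bar u\,\pd_yu),\qquad
D_0:=\cT+i\frac{\nu-1}\rho\im(\bar u\,\cT u)+iU,\\
\cL:=D_0-iD^2-\frac m2.
\end{gather*}
All coefficients are smooth. The connection coefficients are real, so
$\pd_y(g\bar h)=Dg\,\bar h+g\,\overline{Dh}$, and likewise for $\cT$ and $D_0$.

\begin{lem}[The gauged system]\label{gauge}
The functions in \eqref{psiw} satisfy
\begin{equation}\label{system}
D\psi=\lambda w,\qquad \bar\psi w=\tfrac12a\rho_y+i\sqrt a\,p,\qquad
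\cL\psi=0,\qquad \cL w=-if_x\psi.
\end{equation}
Moreover $[D_0,D]=mD+iK$, where $K$ is real and
\begin{equation}\label{K}
K=c\rho\,\pd_y|w|^2+c\rho_y|w|^2+c\rho\rho_y+\pd_y(c\rho_y^2).
\end{equation}
Consequently, for any smooth $g$,
\begin{equation}\label{comm}
\cL Dg=D\cL g+mDg+\big(\tfrac12m_y+iK\big)g.
\end{equation}
\end{lem}

\begin{proof}
We work on $\{u\ne0\}$. The formula for $\bar\psi w=\sqrt a\rho z$ is immediate.
We have $d\log|\psi|=\nu\,dL$, $D=\pd_y+i(\nu-1)\theta_y$, and
$D_0=\cT+i(\nu-1)\cT\theta+iU$. Thus $D\psi=\lambda z\psi=\lambda w$, and by
\eqref{zeq},
\begin{align*}
D^2\psi&=\big(\lambda z_y+\lambda_yz+\lambda^2z^2\big)\psi,\\
D_0\psi&=\big(\nu\cT(L+i\theta)+iU\big)\psi
=\big(i\lambda z_y+i\nu z^2-2\lambda\rho\gamma vz+i(U-\nu f)\big)\psi.
\end{align*}
Using \eqref{alg} and $z-2iv=\bar z$, we find
\[
(D_0-iD^2)\psi
=\big(\lambda_yv+i(U-\nu f-\lambda\gamma\rho|z|^2-\lambda_y\eta)\big)\psi.
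\]
Here $\lambda_yv=m/2$ and $\lambda_y\eta=\frac12\sqrt a\,\gamma'\rho_y^2$. So
$\cL\psi=0$ by the choice of $U$.

It follows that $\cL(\psi z)=\psi(\cT z-iz_{yy}-2i\lambda zz_y)$. Differentiate
\eqref{zeq} in $x$ and use $(az_x)_x=z_{yy}+2\rho\gamma\eta z_y$. This gives
\[
z_t=iz_{yy}+2i(\rho\gamma\eta+a^{-1/2}z)z_y-if_x
=iz_{yy}+2i\lambda zz_y+2\gamma pz_y-if_x,
\]
and therefore $\cL w=-if_x\psi$.

By \eqref{transport}, $[D_0,D]=mD+iK$ with
$K=\nu_t\theta_y-\nu_y\theta_t-U_y$. From \eqref{mad} we get
$\rho_t\theta_x-\rho_x\theta_t=-\mathsf e_x+f\rho_x$. Hence
\[
K=-(\nu'+\lambda\gamma)\mathsf e_y-(\lambda\gamma)_y\mathsf e-\nu f_y
-\tfrac12\pd_y(\sqrt a\,\gamma'\rho_y^2).
\]
By \eqref{alg} and \eqref{H2}, both $\nu'+\lambda\gamma$ and $f'$ have the form
$c\rho$. This proves \eqref{K}. Formula \eqref{comm} follows from the definition
of $\cL$.
\end{proof}

\subsection{Normal form transform}

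\begin{definition}[Normal form transform]
Let $\beta\in\R$, and let $u\in H^1$ satisfy
$|\beta|\|u\|_{L^\infty}^2\le\frac12$. Set
\[
J:=1+\beta\rho,\qquad \wt x:=x+\beta\int_{-\infty}^x\rho,\qquad
\Theta:=\beta\int_{-\infty}^xp.
\]
\begin{enumerate}
\item (Transform of the solution) We define $\wt u=\cG_\beta u$ by
$\wt u(\wt x):=(J^{-1/2}e^{i\Theta}u)(x)$.
\item (Transform of the coefficients) With $\wt\rho=\rho/J$, we define
\[
\wt a(\wt\rho):=J^2a(\rho),\qquad
\wt\kappa(\wt\rho):=\frac{\wt a(\wt\rho)^2-1}{4\wt\rho},\qquad
\wt f(\wt\rho):=f(\rho)+\beta P(\rho).
\]
\item (Transform of the final state) For $V\in H^1$, we define $\Sigma_\beta V$
by
\[
\wh{\Sigma_\beta V}(\xi):=\wh V(\xi)
\exp\Big(-i\beta\int_{-\infty}^\xi(\xi-\xi')|\wh V(\xi')|^2\,d\xi'\Big).
\]
\end{enumerate}
\end{definition}

The new coefficients are smooth. Using $P'=\rho f'$, we find
\begin{equation}\label{newcoef}
\wt\kappa(0)=\kappa(0)+\beta,\qquad \wt P(\wt\rho)=P(\rho).
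\end{equation}
Transforming them with $-\beta$ returns $(\kappa,f)$. The map $\Sigma_\beta$
preserves $|\wh V|$, and is continuous on $H^s$ by dominated convergence. So it
is a homeomorphism of $H^s$ with inverse $\Sigma_{-\beta}$.

\begin{lem}\label{nf}
On a sufficiently small ball $\|u\|_{L^\infty}<\delta(\beta)$, the map
$\cG_\beta$ is tame and $\cG_{-\beta}\cG_\beta u=u$. If $u\in C(I;H^3)$ solves
\eqref{Q} and stays in this ball, then $\cG_\beta u$ solves \eqref{Q} with
coefficients $(\wt\kappa,\wt f)$.
\end{lem}

\begin{proof}
We have $\pd_{\wt x}=J^{-1}\pd_x$, $\wt\rho\,d\wt x=\rho\,dx$,
$\wt p\,d\wt x=p\,dx$, and $1-\beta\wt\rho=J^{-1}$. This gives the inversion
formula.

The function $e^{-i\Theta}(J^{-1}\pd_x)^k(J^{-1/2}e^{i\Theta}u)$ is a sum of
terms $c$ times a product of derivatives of $u,\bar u$, with $k$ derivatives in
total. So \eqref{Moser} gives $\|\wt u\|_{H^k}\lsm\|u\|_{H^k}$. If $u$ is varied
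in the direction $\zeta$, the variations of $\wt x$ and $\Theta$ are
\[
2\beta\int_{-\infty}^x\langle u,\zeta\rangle\qquad\text{and}\qquad
\beta\im(\bar u\zeta)+2\beta\int_{-\infty}^x\im(\bar\zeta u_x).
\]
Both integrals are $O(\|u\|_{H^1}\|\zeta\|_{L^2})$ in $L^\infty$. The variation
of $\wt u$ at fixed $\wt x$ is that of $J^{-1/2}e^{i\Theta}u$, minus
$\pd_{\wt x}\wt u$ times that of $\wt x$. Its $L^2$ norm is therefore at most
$C(\|u\|_{H^1})\|\zeta\|_{L^2}$. Integration along segments gives the Lipschitz
bound.

Now let $u$ be a solution. By \eqref{laws}, $\wt x_t=-2\beta p$ and
$\Theta_t=-\beta\Pi$, so $\wt u$ is $C^1$ in time and $C^2$ in space. It suffices
to check the equation where $u\ne0$. With $d_t:=\pd_t+2v\pd_x$, the system
\eqref{mad} reads
\[
d_t(1/\rho)=2v_x/\rho,\qquad d_t\theta=a\eta_x+\eta^2+v^2-f.
\]
Since $\wt\theta=\theta+\Theta$ and $\pd_{\wt x}\wt\rho=J^{-3}\rho_x$, we have
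$\wt v=v$ and $\wt\eta=\eta$. Also $d_t\wt x=2v$, so $d_t$ has the same form in
the coordinates $(t,\wt x)$. The first equation is preserved because
$1/\wt\rho=1/\rho+\beta$ and $\wt\rho^{\,-1}\pd_{\wt x}=\rho^{-1}\pd_x$. By
\eqref{polar}, $d_t\Theta=\beta(\rho a\eta_x-P)$. Hence
\[
d_t\wt\theta=Ja\eta_x+\eta^2+v^2-f-\beta P
=\wt a\,\pd_{\wt x}\wt\eta+\wt\eta^2+\wt v^2-\wt f,
\]
which is the second equation.
\end{proof}

\begin{lem}[Action on final states]\label{final}
If $u(t)-e^{it\pd_x^2}V\to0$ in $H^1$ as $t\to+\infty$, then
$\|u(t)\|_{L^\infty}\to0$, and
$\cG_\beta u(t)-e^{it\pd_x^2}\Sigma_\beta V\to0$ in $L^2$.
\end{lem}

\begin{proof}
The first claim follows from the dispersive estimate and density. Define unitary
operators on $L^2$ by $W_tg(\xi):=(2it)^{1/2}e^{-it\xi^2}g(2t\xi)$. The formula
for the free propagator shows that $W_te^{it\pd_x^2}g\to\wh g$ for every
$g\in L^2$. Thus $W_tu\to\wh V$ and $W_tu_x\to i\xi\wh V$ in $L^2$. It follows
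that, uniformly in $\xi$,
\[
\mu_0:=\int_{-\infty}^{2t\xi}\rho\,dx\to\int_{-\infty}^\xi|\wh V|^2d\xi',\qquad
\mu_1:=\int_{-\infty}^{2t\xi}p\,dx\to\int_{-\infty}^\xi\xi'|\wh V|^2d\xi'.
\]
Let $\chi_t(\xi):=\xi+\beta\mu_0/(2t)$. By the definition of $\cG_\beta$,
\[
(W_t\cG_\beta u)(\chi_t(\xi))=J(t,2t\xi)^{-1/2}
\exp\Big(i\beta\mu_1-i\beta\xi\mu_0-\frac{i\beta^2\mu_0^2}{4t}\Big)W_tu(\xi).
\]
The right side tends to $\wh{\Sigma_\beta V}$ in $L^2$, by dominated
convergence. Moreover $\chi_t(\xi)-\xi\to0$ and $\chi_t'=J\to1$ uniformly. Hence
composition with $\chi_t^{-1}$ is uniformly bounded on $L^2$ and tends strongly
to the identity. We conclude that $W_t\cG_\beta u\to\wh{\Sigma_\beta V}$, which
is the second claim.
\end{proof}

\section{Nonlinear Estimates}

Let $u$ be a smooth solution on $I=[0,T]$. In this section, implicit constants
depend on $\|u_0\|_{H^1}$, but not on $T$ or on the parameters $N,A\ge1$ below.
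Integrals are taken with respect to $dy$, which is comparable to $dx$. Set
\[
g_1:=\psi,\qquad g_2:=w,\qquad g_3:=N^{-1}Dw,
\]
and define the auxiliary functions
\begin{align*}
\Psi&:=|\psi|+N^{-1/2}|w|,\qquad X_0:=|\psi|+|w|,\qquad X:=X_0+|g_3|,\\
Y&:=N^{-1}\big(|w|+|Dg_2|+|Dg_3|\big),\\
Z&:=N^{-1/2}|\rho_y|+N^{-1}\sum_{i,j=1}^3|\pd_y(g_i\bar g_j)|.
\end{align*}
We work under the bootstrap hypothesis
\begin{equation}\label{boot}
\|D^2w\|_{L^\infty_tL^2_y}\le2N^2,\qquad \|Z\|_{L^2_{t,y}}\le AN^{-1/2}.
\end{equation}
Integration by parts gives $\|Dw\|_{L^2}^2\le\|w\|_{L^2}\|D^2w\|_{L^2}$, and we
also have $|g|^2\le2\|g\|_{L^2}\|Dg\|_{L^2}$. So Lemma \ref{mor} yields, at each
time,
\begin{equation}\label{fixed}
\|X\|_{L^2}+\|Y\|_{L^2}+\|\Psi\|_{L^\infty}\lsm1,\qquad
\|X\|_{L^\infty}\lsm N^{1/2}.
\end{equation}
By \eqref{GN} with $n=|g_i|^2$, we have
$\|g_i\|_{L^8_{t,y}}^8\lsm\|\pd_y|g_i|^2\|_{L^2_{t,y}}^2\le A^2N$. Together with
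the $L^8$ bound of Lemma \ref{mor}, this gives
\begin{equation}\label{L8}
\|X\|_{L^8_{t,y}}\lsm A^{1/4}N^{1/8},\qquad \|\Psi\|_{L^8_{t,y}}\lsm A^{1/4}.
\end{equation}

\subsection{Bilinear terms}
For $g\in C^\infty(I;H^\infty)$, let $n_g:=|g|^2$, $p_g:=\im(\bar gDg)$, and
\begin{gather*}
r_g:=2\re(\bar g\,\cL g),\qquad
q_g:=mp_g+Kn_g+\im\big(\overline{\cL g}\,Dg+\bar g\,D\cL g\big),\\
\mathsf M(g):=\|n_g\|_{L^\infty_tL^1_y}+\|r_g\|_{L^1_{t,y}},\qquad
\mathsf P(g):=\|p_g\|_{L^\infty_tL^1_y}+\|q_g\|_{L^1_{t,y}}.
\end{gather*}

\begin{lem}[Bilinear terms]\label{bil}
For $g,h\in C^\infty(I;H^\infty)$, we have
$\frac d{dt}\int n_g\,dy=\int r_g\,dy$ and
\[
\|\pd_y(g\bar h)\|_{L^2_{t,y}}^2
\lsm\mathsf M(g)\mathsf P(h)+\mathsf M(h)\mathsf P(g).
\]
\end{lem}

\begin{proof}
From $D_0g=iD^2g+\frac m2g+\cL g$ and $[D_0,D]=mD+iK$, we obtain
\[
(\cT-m)n_g+2\pd_yp_g=r_g,\qquad
(\cT-m)p_g+\pd_y\big(2|Dg|^2-\tfrac12\pd_y^2n_g\big)=q_g.
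\]
The first claim follows from \eqref{transport}. Let
$\Lambda_g:=\int_{-\infty}^xn_g\,dy$. Since $\pd_y\cT\Lambda_g=(\cT-m)n_g$, we
have $\cT\Lambda_g=-2p_g+\int_{-\infty}^xr_g\,dy$. Therefore
\begin{align*}
\frac d{dt}\int\Lambda_gp_h\,dy
={}&\int\big(2n_g|Dh|^2+\tfrac12\pd_yn_g\,\pd_yn_h-2p_gp_h\big)dy\\
&+\int\Big(\Lambda_gq_h+p_h\int_{-\infty}^xr_g\,dy\Big)dy.
\end{align*}
Add the same identity with $g$ and $h$ exchanged. The first integrals sum to
$2\int|\pd_y(g\bar h)|^2dy$, because
\[
|\pd_y(g\bar h)|^2=n_g|Dh|^2+n_h|Dg|^2+\tfrac12\pd_yn_g\,\pd_yn_h-2p_gp_h.
\]
Integration over $I$ proves the lemma.
\end{proof}

\subsection{Commutator terms}

\begin{lem}[Estimates for $m$, $K$, and $f_x$]\label{coef}
Assume \eqref{boot}. Then $|\rho_{xx}|\lsm NZ$. For $b=m$ and for $b=f_x$,
\begin{align}
|b|&\lsm|\rho_y||\psi|X_0,\label{c0}\\
|b_y|+|K|&\lsm N\,\Psi X_0Z,\label{c1}\\
|b_{yy}|+|K_y|&\lsm N^2\,\Psi XZ.\label{c2}
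\end{align}
\end{lem}

\begin{proof}
By \eqref{system}, \eqref{fixed}, and the definition of $Z$,
\begin{equation}\label{rhoy}
|\rho_y|+|p|\lsm|\psi|X_0\lsm\min(N^{1/2},\Psi X),\qquad
|\rho_y|\le N^{1/2}Z.
\end{equation}
Since $m=c\rho_yp$ and $f_x=c\rho\rho_y$, this proves \eqref{c0}.

Call a function $\phi$ \emph{admissible} if
\[
|\phi|\lsm|\psi|X_0,\qquad |\phi_y|\lsm N\min(\Psi X,Z),\qquad
|\phi_{yy}|\lsm N^2Z.
\]
The function $\omega:=\bar\psi w$ is admissible. Indeed, $|\omega_y|\le NZ$ by
definition, and the other bounds follow from
\[
\omega_y=\lambda|w|^2+\bar\psi Dw,\qquad
\omega_{yy}=\lambda'\rho_y|w|^2+\lambda\pd_y|w|^2+N\pd_y(\bar\psi g_3).
\]
If $\phi$ is admissible, then \eqref{rhoy} shows that $c\phi$ satisfies the
first two bounds. Taking $\phi=\re\omega$, we get $|\pd_y(c\rho_y)|\lsm NZ$. In
particular $|\rho_{xx}|\lsm NZ$ and $|c_{yy}|\lsm NZ$. The third bound for
$c\phi$ now follows from Leibniz's rule. Thus $c\rho_y$ and $cp$ are admissible.
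These bounds and \eqref{rhoy} show that $\rho$, and hence $c\rho$, is admissible
too.

A product $\phi\phi^*$ of two admissible functions satisfies
\[
|\pd_y(\phi\phi^*)|\lsm N\Psi X_0Z,\qquad
|\pd_y^2(\phi\phi^*)|\lsm N^2\Psi XZ.
\]
This proves the bounds for $b$, and for the last term of \eqref{K}. It also
handles the third term of \eqref{K}, because
$|\rho\rho_y|\lsm N^{1/2}\Psi X_0Z$. For the first two terms, we use
\[
|w|^2\le N^{1/2}\Psi X_0,\qquad \big|\pd_y|w|^2\big|\le NZ,\qquad
\big|\pd_y^2|w|^2\big|=2N\big|\re\pd_y(\bar wg_3)\big|\le2N^2Z.
\]
These give
\begin{align*}
\big|c\rho\,\pd_y|w|^2\big|+\big|c\rho_y|w|^2\big|
&\lsm\rho NZ+N^{1/2}Z|w|^2\lsm N\Psi X_0Z,\\
\big|\pd_y(c\rho\,\pd_y|w|^2)\big|+\big|\pd_y(c\rho_y|w|^2)\big|
&\lsm\rho N^2Z+|\rho_y|NZ+NZ|w|^2\lsm N^2\Psi XZ.\qedhere
\end{align*}
\end{proof}

\subsection{Source terms}

\begin{lem}[Source terms]\label{source}
Assume \eqref{boot}. Then $r_{g_1}=0$, $\|r_{g_2}\|_{L^1_{t,y}}\lsm1$, and
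\[
\|r_{g_3}\|_{L^1_{t,y}}+N^{-4}\|r_{D^2w}\|_{L^1_{t,y}}
+N^{-1}\sum_{i=1}^3\|q_{g_i}\|_{L^1_{t,y}}\lsm A^2N^{-1/8}.
\]
\end{lem}

\begin{proof}
The first claim holds because $\cL\psi=0$. Since $|\cL w|\lsm|\psi|^3|\rho_y|$,
Lemma \ref{mor} gives
\[
\|r_{g_2}\|_{L^1_{t,y}}
\lsm\|\psi\|_{L^6_tL^\infty_y}^3\|\rho_y\|_{L^2_{t,y}}\|w\|_{L^\infty_tL^2_y}
\lsm1.
\]

For the main estimate, we move a derivative by means of
\[
|g_i||Dg_j|\le|\pd_y(g_i\bar g_j)|+|Dg_i||g_j|,\qquad i=1,2,\quad j=2,3.
\]
As $|Dg_1|\lsm|w|$ and $|Dg_2|=N|g_3|$, we obtain
\begin{equation}\label{move}
|\psi|Y\lsm Z+N^{-1}|w|X,\qquad X_0Y\lsm Z+X^2.
\end{equation}
Let $\Gamma:=\Psi XZ$. By \eqref{rhoy} and \eqref{move},
\[
|\rho_y||\psi|Y\lsm|\rho_y|Z+N^{-1/2}|w|XZ\lsm\Gamma.
\]
Hence Lemma \ref{coef} gives, for $b=m$ and $b=f_x$,
\begin{equation}\label{all}
|b|Y+N^{-1}(|b_y|+|K|)X+N^{-2}(|b_{yy}|+|K_y|)X_0\lsm\Gamma X_0.
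\end{equation}

Write $G_j:=\cL D^jw$. By \eqref{system} and \eqref{comm},
\[
G_0=-if_x\psi,\qquad
G_{j+1}=DG_j+mD^{j+1}w+\big(\tfrac12m_y+iK\big)D^jw.
\]
In particular,
\[
DG_1=D^2G_0+mD^2w+\big(\tfrac32m_y+iK\big)Dw+\big(\tfrac12m_{yy}+iK_y\big)w.
\]
We have $|D\psi|+|Dw|\lsm N\min(X,Y)$ and $|D^2\psi|+|D^2w|\lsm N^2Y$. Applying
\eqref{all} to each term, we find
\[
|G_0|Y\lsm\Gamma X_0X,\qquad
N^{-1}(|DG_0|+|G_1|)+N^{-2}(|DG_1|+|G_2|)\lsm\Gamma X_0.
\]
Since $|g_i|\le X$ and $|Dg_i|\lsm NY$, these bounds, \eqref{all}, and
\eqref{move} yield
\[
|r_{g_3}|+N^{-4}|r_{D^2w}|+N^{-1}\sum_i|q_{g_i}|
\lsm\Gamma X_0(X+Y)\lsm\Psi X^3Z+\Psi XZ^2.
\]
Finally, by \eqref{boot}, \eqref{fixed}, and \eqref{L8},
\begin{align*}
\|\Psi X^3Z\|_{L^1_{t,y}}
&\le\|\Psi\|_{L^8_{t,y}}\|X\|_{L^8_{t,y}}^3\|Z\|_{L^2_{t,y}}
\lsm A^2N^{\frac38-\frac12},\\
\|\Psi XZ^2\|_{L^1_{t,y}}
&\le\|\Psi X\|_{L^\infty_{t,y}}\|Z\|_{L^2_{t,y}}^2\lsm A^2N^{-\frac12}.\qedhere
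\end{align*}
\end{proof}

\subsection{The uniform bound}

\begin{prop}\label{bound}
Every $u_0\in H^\infty$ generates a global smooth solution, and
\[
\|u\|_{L^\infty(\R;H^3)}+\|\rho_{xx}\|_{L^2(\R\times\R)}
\le C(\|u_0\|_{H^1})\,(1+\|u_0\|_{H^3}).
\]
\end{prop}

\begin{proof}
From the definitions,
\[
D^2w=a^{5/4}\Big(u_{xxx}+\frac{a-1}\rho\langle u,u_{xxx}\rangle u\Big)
+O\big(|u_x||u_{xx}|+|u_x|^3\big).
\]
The symmetric matrix acting on $u_{xxx}$ has eigenvalues $a^{5/4}$ and
$a^{9/4}$. By interpolation with the $H^1$ bound, the remainder is
$O(1+\|u_{xxx}\|_{L^2}^{3/4})$ in $L^2$. Therefore
\begin{equation}\label{equiv}
1+\|D^2w(t)\|_{L^2}\sim1+\|u(t)\|_{H^3}.
\end{equation}

Suppose that $N^2\ge\|D^2w(0)\|_{L^2}$ and that \eqref{boot} holds on $[0,T]$.
By \eqref{fixed} and Lemma \ref{source},
\[
\mathsf M(g_i)+N^{-1}\mathsf P(g_i)\lsm1+A^2N^{-1/8}.
\]
Lemmas \ref{mor}, \ref{bil}, and \ref{source} then give a constant
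$C_1=C_1(\|u_0\|_{H^1})\ge1$ such that
\[
\|D^2w\|_{L^\infty_tL^2_y}^2\le N^4\big(1+C_1A^2N^{-1/8}\big),\qquad
\|Z\|_{L^2_{t,y}}^2\le C_1N^{-1}\big(1+A^2N^{-1/8}\big)^2.
\]
Choose
\[
A^2=8C_1,\qquad N=\max\big\{(C_1A^2)^8,\ \|D^2w(0)\|_{L^2}^{1/2}\big\}.
\]
The two right sides are then at most $2N^4$ and $\frac12A^2N^{-1}$, which
strictly improves \eqref{boot}. Both norms in \eqref{boot} are continuous in
$T$, and \eqref{boot} holds strictly at $T=0$. Hence it holds throughout the
lifespan. By \eqref{equiv}, $\|u(t)\|_{H^3}\lsm N^2\lsm1+\|u_0\|_{H^3}$, so the
solution is global by Lemma \ref{local}. Lemma \ref{coef} gives
$\|\rho_{xx}\|_{L^2_{t,x}}\lsm N^{1/2}$.
\end{proof}

\section{Wave operators and asymptotic completeness}

Let $S(t)$ denote the flow on $H^\infty$, and fix $s\ge3$. By Proposition
\ref{bound} and Lemma \ref{local}, the family $\{S(t)\}_{|t|\le T}$ is tame for
each finite $T$. By Lemma \ref{tame}, for $u_0\in H^s$ the solutions with data
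$(u_0)_{\le M}$ converge in $C([-T,T];H^s)$. The limit solves \eqref{Q}, and it
is the only solution by Lemma \ref{local}. It inherits \eqref{unif} and the
bounds of Lemma \ref{mor}. Thus $S(t)$ extends to a group of homeomorphisms of
$H^s$.

It remains to study the limit $t\to+\infty$. The normal form transform reduces
this to the case without cubic terms.

\begin{prop}\label{reduced}
Assume in addition that $\kappa(0)=0$. Then the whole family
$\{S(t)\}_{t\in\R}$ is tame, and $\Omega_+$ exists and is a homeomorphism of
$H^s$ onto itself.
\end{prop}

We first deduce the theorem from this proposition.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\beta=-\kappa(0)$. By \eqref{newcoef}, the transformed coefficients satisfy
$\wt\kappa(0)=0$ and $0\le\wt P(\rho)\lsm\rho^3$ near zero. We extend them to
$[0,\infty)$. Multiply $\wt\kappa$ and $\wt P$ by $\chi(\rho/\epsilon)$, where
$\chi\ge0$ is a smooth cutoff equal to one near zero, and recover $\wt f$ from
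$\rho\wt f'=\wt P'$ and $\wt f(0)=0$. For small $\epsilon$, the functions
$\rho\wt\kappa$ and $\rho^2\wt\kappa'$ are uniformly small. So the extended
coefficients satisfy \eqref{H1} and \eqref{H2}.

We call the resulting equation the reduced equation. Proposition \ref{reduced}
provides its flow $\wt S(t)$ and its wave operator $\wt\Omega$. Choose
$\delta>0$ so small that Lemmas \ref{tame} and \ref{nf} apply to
$\cG_{\pm\beta}$ on the ball $\|\cdot\|_{L^\infty}<2\delta$, and that the cutoff
is inactive on this ball and its images. There $\cG_\beta$ sends solutions of
\eqref{Q} to solutions of the reduced equation, and $\cG_{-\beta}$ does the
converse.

\emph{Asymptotic completeness.} Let $u\in C(\R;H^s)$ solve \eqref{Q}. We know
that $u\in L^6_tL^\infty_x$, and \eqref{unif} gives $u_t\in L^\infty_{t,x}$.
Hence $\|u(t)\|_{L^\infty}\to0$. For large $t$, the function
$\wt u=\cG_\beta u$ therefore solves the reduced equation. By Proposition
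\ref{reduced}, it scatters to some $\wt V\in H^s$, and its orbit is tight.
Lemma \ref{final} gives
\[
u(t)-e^{it\pd_x^2}\Sigma_{-\beta}\wt V
=\cG_{-\beta}\wt u(t)-e^{it\pd_x^2}\Sigma_{-\beta}\wt V\to0\quad\text{in }L^2.
\]
By Lemma \ref{tame}, both terms on the left stay in a tight set. So the
convergence holds in $H^s$.

\emph{Existence and uniqueness.} Given $V\in H^s$, let
$\wt u(t)=\wt S(t)\wt\Omega\Sigma_\beta V$. Choose $T$ such that
\begin{equation}\label{late}
\sup_{t\ge T}\|\wt u(t)\|_{L^\infty}<\delta.
\end{equation}
Then $u=\cG_{-\beta}\wt u$ solves \eqref{Q} for $t\ge T$ and extends to a global
solution. By the preceding step, it scatters to
$\Sigma_{-\beta}\Sigma_\beta V=V$. If $u^*$ is any solution scattering to $V$,
the same step shows that $\cG_\beta u^*$ scatters to $\Sigma_\beta V$. Hence
$\cG_\beta u^*=\wt u$ for large $t$, and $u^*=u$. So $\Omega_+$ exists and is a
bijection of $H^s$.

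\emph{Continuity.} We have shown that
\[
\Omega_+V=S(-T)\,\cG_{-\beta}\,\wt S(T)\,\wt\Omega\,\Sigma_\beta V
\]
whenever \eqref{late} holds. The family $\{\wt S(t)\}_{t\in\R}$ is
equicontinuous, so \eqref{late} holds with the same $T$ in a neighborhood of $V$.
The map $\cG_{-\beta}$ is a local homeomorphism, with inverse $\cG_\beta$, and
the other factors are homeomorphisms. Thus the bijection $\Omega_+$ is a local
homeomorphism, and hence a homeomorphism.
\end{proof}

We now prove the proposition.

\begin{proof}[Proof of Proposition \ref{reduced}]
Let $u$ be a smooth solution with $\|u_0\|_{H^3}\le R$. Implicit constants may
depend on $R$. Set $\mu=\frac12f''(0)$, which is nonnegative because $P\ge0$.
Since $\kappa(0)=0$,
\[
\big|\cN(u)-\mu|u|^4u\big|\lsm|u|^7+|u|^3|\rho_{xx}|+|u|\rho_x^2.
\]
By Lemma \ref{mor} and Proposition \ref{bound},
\[
\big\|\cN(u)-\mu|u|^4u\big\|_{L^1_tL^2_x}
\lsm\|u\|_{L^6_tL^\infty_x}^6
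+\|u\|_{L^6_tL^\infty_x}^3\|\rho_{xx}\|_{L^2_{t,x}}
+\|\rho_x\|_{L^2_tH^1_x}^2\lsm1.
\]
Lemma \ref{quintic} now gives
\begin{equation}\label{L4}
\|u\|_{L^4(\R;L^\infty)}\lsm1.
\end{equation}
Each term of $\cN(u)$ has at least five factors. So \eqref{Moser} and
\eqref{unif} give
\begin{equation}\label{NH1}
\|\cN(u(t))\|_{H^1}\lsm\|u(t)\|_{L^\infty}^4.
\end{equation}

To recover two derivatives in \eqref{L4}, we subdivide time according to the
frequency, as in \cite{KT}. We have
$\|u_M\|_{L^\infty_tL^2_x}\lsm M^{-3}$ and
$\|\cN(u)_M\|_{L^1_tL^2_x}\lsm M^{-1}$. Divide $\R$ into $O(M^2)$ intervals on
which the latter norm is at most $M^{-3}$. On each of them, the Strichartz
estimates give $\|u_M\|_{L^4_tL^\infty_x}\lsm M^{-3}$. Summing the fourth powers
gives $\|u_M\|_{L^4(\R;L^\infty)}\lsm M^{-5/2}$, and hence
\[
\|u\|_{L^4(\R;W^{2,\infty})}\lsm\sum_MM^{-1/2}\lsm1.
\]
By Lemma \ref{local} with $d=4$, the family $\{S(t)\}_{t\in\R}$ is tame. The
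bounds \eqref{L4} and \eqref{NH1} extend to $H^s$ solutions by approximation.

The maps $\Phi_t:=e^{-it\pd_x^2}S(t)$ and $\Phi_t^{-1}=S(-t)e^{it\pd_x^2}$ also
form tame families. By \eqref{L4}, \eqref{NH1}, and Duhamel's formula,
$\Phi_tu_0$ converges in $L^2$ as $t\to+\infty$, for each $u_0\in H^s$. By
tightness it converges in $H^s$. We denote the limit by $\Phi u_0$.

Next let $V\in H^s$. As in \cite{BS}, we consider the solution $u^\tau$ with
$u^\tau(\tau)=e^{i\tau\pd_x^2}V$ at a large time $\tau$. Its $H^3$ norm is
bounded uniformly in $t$ and $\tau$. Let
\[
\epsilon(\tau):=\|e^{it\pd_x^2}V\|_{L^4([\tau,\infty);L^\infty)},
\]
which tends to zero. By the Strichartz estimates and \eqref{NH1},
\[
\|u^\tau\|_{L^4([\tau,t];L^\infty)}
\le\epsilon(\tau)+C\|u^\tau\|_{L^4([\tau,t];L^\infty)}^4.
\]
For large $\tau$, continuity in $t$ shows that the left side is at most
$2\epsilon(\tau)$. Duhamel's formula then gives
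$\|u^\tau(t)-e^{it\pd_x^2}V\|_{L^2}\lsm\epsilon(\tau)^4$ for $t\ge\tau$. Applying
the Lipschitz bound for $S(-t)$, we obtain
\[
\|\Phi_\tau^{-1}V-\Phi_t^{-1}V\|_{L^2}\lsm\epsilon(\tau)^4,\qquad t\ge\tau.
\]
So $\Phi_t^{-1}V$ converges in $L^2$, and by tightness in $H^s$. We denote the
limit by $\Omega V$.

Both families are equicontinuous on $H^s$, so $\Phi$ and $\Omega$ are
continuous. Equicontinuity also lets us pass to the limit in
$\Phi_t\Phi_t^{-1}V=V$ and $\Phi_t^{-1}\Phi_tu_0=u_0$. Thus $\Phi$ and $\Omega$
are mutually inverse. The solution with data $u_0$ scatters to $V$ exactly when
$\Phi u_0=V$. Therefore $\Omega_+=\Omega$, and the proof is complete.
\end{proof}

\end{document}
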